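\documentclass[12pt,leqno]{article}

\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem*{xrem}{Remark}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\sfE}{\mathsf{E}}
\newcommand{\sfP}{\mathsf{Prob}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\rmI}{\mathrm{I}}
\newcommand{\rmh}{\mathrm{h}}
\newcommand{\hop}{\mathrm{h}_{\mathrm{op}}}
\newcommand{\hKS}{\mathrm{h}_{\mathrm{KS}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\fin}{\nolinebreak\hspace{\stretch{1}}$\lhd$}

\begin{document}

\baselineskip=17pt

\title{Operator entropy and the backwards tail boundary: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Austin, completing work of Makarov, proved that the operator entropy of a measure-preserving probability kernel equals the Kolmogorov--Sinai entropy of its backwards tail boundary.

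We deduce this theorem directly from the Ghys--Langevin--Walczak definition of operator entropy. Makarov's inequality and its converse both come from one two-sided estimate for Shannon entropy, and no property of operator entropy has to be established beforehand.
\end{abstract}

By a \textbf{random probability-preserving system} we mean a triple $(X,\mu,P)$ in which $(X,\mu)$ is a standard Borel probability space and $P$ is a probability kernel on $X$ with stationary measure $\mu$. The kernel acts on functions by $Pf(x) := \int f(y)\,P(x,\mathrm{d}y)$. A $\mu$-preserving transformation $T$ corresponds to the special case $Pf = f\circ T$.

Kolmogorov--Sinai entropy has been extended to such systems in several ways~\cite{AAFT,GLW,KdSL,Mak,DF}. Downarowicz and Frej~\cite{DF} proved that these definitions all assign the same number to any given system. That number is the \textbf{operator entropy} $\hop(\mu,P)$; see~\cite[Chapter 11]{Dow} for an account. Makarov~\cite[Theorem 2.8]{Mak} bounded it above by the entropy of a transformation, the shift on the backwards tail boundary, and Austin~\cite[Theorem 1]{Aus} proved that equality always holds.

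Austin's proof, the only one that we know of, is a cycle of three inequalities passing through an auxiliary kernel on one-sided paths. It quotes Makarov's theorem, together with four properties of operator entropy: consistency under factor maps, agreement with Kolmogorov--Sinai entropy for transformations, $L^1$-continuity, and invariance under $P$. The proof below needs none of these five results. It compares $P$ with the boundary directly, and the auxiliary kernel appears only afterwards, as a special case.

Our model is the argument by which Ghys, Langevin and Walczak~\cite{GLW} identified their entropy for a \emph{transformation} (see also~\cite{KdSL} and~\cite[Section 2]{Car}), which in turn adapts the classical inequality $\rmh(\beta)\leq \rmh(\alpha) + \rmH(\beta\,|\,\alpha)$. The point of this note is that the same argument works for every kernel, provided that the comparison partition is taken from the backwards tail. The use of reverse martingale convergence for the upper bound is Makarov's idea, and the convergence itself goes back at least to Rota~\cite{Rota}. For the lower bound we use the classical fact that a tail event of a Markov chain is nearly determined by a single remote state. The Markov property plays a corresponding role in the last step of~\cite{Aus}.

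We begin with the definition from~\cite{GLW,KdSL}. A \textbf{partition of unity} is a finite family $\F = (f_a)_{a\in A}$ of measurable functions $X\to[0,1]$ with sum $1$. With $\eta(t) := -t\log t$, put
\[\rmI(\F) := \sum_{a\in A}\Big(\eta\Big(\int f_a\,\mathrm{d}\mu\Big) - \int\eta(f_a)\,\mathrm{d}\mu\Big).\]
The products $f_{a_0}\cdot (Pf_{a_1})\cdots (P^{N-1}f_{a_{N-1}})$ form a partition of unity $\F^N$, indexed by $A^N$, and
\[\hop(\F,\mu,P) := \limsup_{N\to\infty}\frac{1}{N}\rmI(\F^N), \qquad \hop(\mu,P) := \sup_{\F}\hop(\F,\mu,P).\]

We write $\rmH$ for Shannon entropy. Thus $\rmH(\xi\,|\,\Psi) = \sum_a\sfE\,\eta(\sfP(\xi = a\,|\,\Psi))$ for a finite-valued random variable $\xi$ and a $\sigma$-algebra $\Psi$. Besides the chain rule and the fact that conditioning reduces entropy, we use two textbook facts:
\begin{itemize}
\item[(H1)] if $\Psi_n$ increases or decreases to $\Psi$, then $\rmH(\xi\,|\,\Psi_n)\to\rmH(\xi\,|\,\Psi)$;
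\item[(H2)] $\rmH(\xi\,|\,\Psi)$ is the infimum of $\rmH(\xi\,|\,\beta)$ over finite-valued $\Psi$-measurable $\beta$.
\end{itemize}
The first is martingale convergence. The second follows from it by letting $\beta$ record more and more binary digits of the numbers $\sfP(\xi = a\,|\,\Psi)$.

Next we recall the boundary, for which~\cite{Kai} is a general reference. Let $\tilde\mu$ be the law on $X^\bbZ$ of the stationary Markov chain $(x_n)_{n\in\bbZ}$ with marginal $\mu$ and kernel $P$, and let $S$ be the shift, so that $x_n\circ S = x_{n+1}$. Set
\[\Phi_{\leq n} := \sigma(x_j : j\leq n),\qquad \Phi_{\geq n} := \sigma(x_j : j\geq n),\qquad \Phi_{-\infty} := \bigcap_n\Phi_{\leq n}.\]
The last of these is $S$-invariant, and the resulting factor $(\hat X,\hat\mu,\hat S)$ of $(X^\bbZ,\tilde\mu,S)$ is the \textbf{backwards tail boundary}. Call a finite-valued $\Phi_{-\infty}$-measurable function $\alpha$ a \textbf{tail variable}. Its shifts $\alpha_n := \alpha\circ S^n$ are again tail variables. Writing $\alpha^N := (\alpha_0,\ldots,\alpha_{N-1})$, we have by definition
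\[\hKS(\hat\mu,\hat S) = \sup_\alpha\rmh(\alpha),\qquad\hbox{where}\quad \rmh(\alpha) := \lim_{N\to\infty}\frac{1}{N}\rmH(\alpha^N).\]

Finally, the pasts $y_n := (\ldots,x_{n-1},x_n)$ form a stationary Markov chain in $X^{(-\infty;0]}$. We denote its marginal by $\tilde\mu^-$ and its kernel by $\tilde P$. This kernel extends a past ending in $x$ by one new state drawn from $P(x,\,\cdot\,)$.

\begin{thm}[Austin]\label{thm:main}
Every random probability-preserving system satisfies
\[\hop(\mu,P) = \hop(\tilde\mu^-,\tilde P) = \hKS(\hat\mu,\hat S),\]
where the common value may be infinite.
\end{thm}

\begin{proof}
Take any partition of unity $\F = (f_a)_{a\in A}$ and any tail variable $\alpha$. Draw a path from $\tilde\mu$. Given the whole path, draw symbols $\xi_0,\xi_1,\ldots\in A$ independently, with $\xi_n = a$ having probability $P^nf_a(x_0)$. The conditional law of $\xi^N := (\xi_0,\ldots,\xi_{N-1})$ is then $\F^N(x_0)$, so
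\begin{equation}\label{eq:info}
\rmI(\F^N) = \rmH(\xi^N) - \rmH(\xi^N\,|\,\Phi_{\leq 0}) = \rmH(\xi^N) - \sum_{n=0}^{N-1}\rmH(\xi_n\,|\,\Phi_{\leq 0}).
\end{equation}

By construction and by the Markov property, respectively,
\[\sfP(\xi_n = a\,|\,\Phi_{\leq 0}) = P^nf_a(x_0)\quad\hbox{and}\quad\sfP(\xi_0 = a\,|\,\Phi_{\leq -n}) = P^nf_a(x_{-n}).\]
Since the path is stationary, it follows that
\begin{equation}\label{eq:law}
(\xi_n;\,x_0,x_{-1},\ldots)\quad\hbox{has the same law as}\quad(\xi_0;\,x_{-n},x_{-n-1},\ldots).
\end{equation}
In particular, $\rmH(\xi_n\,|\,\Phi_{\leq 0}) = \rmH(\xi_0\,|\,\Phi_{\leq -n})$. Moreover, being a tail variable, $\alpha$ is a function of $(x_{-n},x_{-n-1},\ldots)$, and $\alpha_n$ is the same function of $(x_0,x_{-1},\ldots)$. So~(\ref{eq:law}) also shows that \emph{every pair $(\xi_n,\alpha_n)$ has the law of $(\xi_0,\alpha)$}, even though the process $(\xi_n)$ need not be stationary.

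Now $\alpha^N$ is $\Phi_{\leq 0}$-measurable, so the first formula in~(\ref{eq:info}) gives
\begin{align*}
\rmI(\F^N) \geq \rmH(\xi^N) - \rmH(\xi^N\,|\,\alpha^N) &= \rmH(\alpha^N) - \rmH(\alpha^N\,|\,\xi^N)\\
&\geq \rmH(\alpha^N) - N\,\rmH(\alpha\,|\,\xi_0).
\end{align*}
Also $\rmH(\xi^N)\leq\rmH(\alpha^N) + \sum_{n=0}^{N-1}\rmH(\xi_n\,|\,\alpha_n)$, so the second formula gives
\[\rmI(\F^N) \leq \rmH(\alpha^N) + N\,\rmH(\xi_0\,|\,\alpha) - \sum_{n=0}^{N-1}\rmH(\xi_0\,|\,\Phi_{\leq -n}).\]
Dividing by $N$, letting $N\to\infty$ and using (H1), we arrive at
\begin{equation}\label{eq:main}
-\rmH(\alpha\,|\,\xi_0)\ \leq\ \hop(\F,\mu,P) - \rmh(\alpha)\ \leq\ \rmH(\xi_0\,|\,\alpha) - \rmH(\xi_0\,|\,\Phi_{-\infty}).
\end{equation}

First fix $\F$ and vary $\alpha$. By (H2), the right-hand side of~(\ref{eq:main}) has infimum zero. Hence $\hop(\mu,P)\leq\hKS(\hat\mu,\hat S)$.

Then fix $\alpha$ and vary $\F$. By taking $\F$ to consist of indicator functions, we can make $\xi_0$ any finite-valued measurable function of $x_0$. So (H2) and the left-hand side of~(\ref{eq:main}) yield
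\[\hop(\mu,P)\geq\rmh(\alpha) - \rmH(\alpha\,|\,x_0).\]
Apply this with $\alpha_m$ in place of $\alpha$. We have $\rmh(\alpha_m) = \rmh(\alpha)$, while stationarity, the Markov property and (H1) give in turn
\[\rmH(\alpha_m\,|\,x_0) = \rmH(\alpha\,|\,x_{-m}) = \rmH(\alpha\,|\,\Phi_{\geq -m})\longrightarrow 0\quad\hbox{as}\ m\to\infty.\]
Here we used that $\alpha$ is $\Phi_{\leq -m}$-measurable, and that the $\sigma$-algebras $\Phi_{\geq -m}$ increase to that of the whole path. Hence $\hop(\mu,P)\geq\hKS(\hat\mu,\hat S)$.

This proves that $\hop(\mu,P) = \hKS(\hat\mu,\hat S)$ for every system. The chains $(x_n)$ and $(y_n)$ determine each other, and $\sigma(y_j : j\leq n) = \Phi_{\leq n}$ for all $n$, so they have the same backwards tail boundary. The remaining equality is therefore the one just proved, applied to $\tilde P$.
\end{proof}

\begin{xrem}
The coincidence theorem of~\cite{DF} serves only to restate Theorem~\ref{thm:main} for the other definitions of $\hop$, just as it serves in~\cite{Aus} to restate Makarov's inequality. A reader who prefers the abstract framework of~\cite{Aus} can avoid it too, by using the same two martingales.

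In that framework, $\hop$ is a supremum over all finite families of $[0,1]$-valued functions, and it equals $\hKS$ for transformations. The entropy of a family is unchanged by lifting through a factor map or by applying the kernel, and it is uniformly $L^1$-continuous among families of a given size. Suppose that $\F_m$ are families on $X$, that $\G$ is a tail-measurable family of the same size, and that $\F_m(x_{-m})\to\G$ in $L^1$, member by member. Then $\F_m(x_0) - \G\circ S^m\to 0$, and $\G\circ S^m = \tilde P^m\G$. Since $P$ and $\hat S$ are both factors of $\tilde P$, the listed properties give
\[\hop(\F_m,\mu,P)\longrightarrow\hop(\G,\hat\mu,\hat S).\]
Given $\F$, take $\F_m := P^m\F$. Then $\F_m(x_{-m}) = \sfE(\F(x_0)\,|\,\Phi_{\leq -m})$ converges to a tail-measurable family, and we obtain $\hop(\mu,P)\leq\hKS(\hat\mu,\hat S)$, essentially as Makarov did. Given $\G$, define $\F_m$ by $\F_m(x_{-m}) := \sfE(\G\,|\,x_{-m}) = \sfE(\G\,|\,\Phi_{\geq -m})$. This converges to $\G$, and we obtain the opposite inequality. \fin
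\end{xrem}

We close with three consequences, for which no novelty is claimed.

\begin{itemize}
\item If $Pf = f\circ T$, then each $x_n$ determines all later states, so the boundary is the whole path space, which is the natural extension of $T$. Thus $\hop(\mu,P) = \hKS(\mu,T)$. This identity is an input to the argument of~\cite{Aus}, but a special case of the proof of Theorem~\ref{thm:main} given here.

\item The supremum defining $\hop(\mu,P)$ may be restricted to ordinary finite partitions of $X$, because the lower bound used only indicator functions.

\item The inequality $\hop(\mu,P)\leq\hKS(\tilde\mu,S)$ of~\cite{Frej} follows, as noted in~\cite{Aus}, from the monotonicity of Kolmogorov--Sinai entropy under factor maps. Only the right-hand half of~(\ref{eq:main}) is needed for it.
\end{itemize}

\end{document}
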